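\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Hochschild cocycles of the Weyl algebra]{Hochschild cocycles of the Weyl algebra\\ and conjugation by exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sharapov and Skvortsov on explicit generators for the Hochschild cohomology of the Weyl algebra with coefficients twisted by a symplectic transformation $g$. The generator is the integral of $e^{z}ge^{-z}$ over a simplex. The same argument yields the Feigin--Felder--Shoikhet cocycle, the dimensions of all the cohomology groups, and the basis cocycles of smash products with finite groups. It does not require $g$ to be diagonalizable.
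\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an invertible skew-symmetric complex matrix of size $2n$. The Weyl algebra $A=A_n$ has generators $y^1,\ldots,y^{2n}$ and relations
$$
[y^j,y^k]=2i\pi^{jk}\,.
$$
The commutator is thus a symplectic form on the span $V$ of the generators. Each $g\in Sp(V)$ extends to an automorphism of $A$ and defines the twisted bimodule $A\hat g$. This is the free left $A$-module on a symbol $\hat g$, with the right action $\hat g a=g(a)\hat g$.

For diagonalizable $g$, Alev, Farinati, Lambre and Solotar \cite{AFLS} showed that $HH^\bullet(A,A\hat g)$ is one-dimensional and sits in degree $\rank(1-g)$; see also \cite{SA}, \cite{Pinczon}. These works use the Koszul resolution and give no formula for the generating Hochschild cocycle. For $g=-1$ such a formula is due to Vasiliev \cite{V1} when $n=1$, where it describes an interaction of higher-spin fields, and to Feigin, Felder and Shoikhet \cite{FFS} for all $n$. Sharapov and Skvortsov \cite{SS} then constructed an explicit nontrivial cocycle for every diagonalizable $g$. Their proof introduces a $\ast$-product in twice as many variables and the spectral sequences of the resulting bicomplex. It goes on to compute the cohomology of invariant forms, solve a chain of descent equations, and pair the solution with a Gaussian cycle. The dimension of the cohomology is taken from \cite{AFLS}.

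In this note we obtain their theorem from one observation. Conjugation by the exponentials $e^z$, $z\in V$, is an action of the additive group of $V$, and the vectors fixed by $g$ leave $\hat g$ unchanged. So $e^z\hat ge^{-z}$ is an equivariant function on $V/V^g$, and its product with a volume form is closed because it has top degree. The integrals of this form over simplices make up the cocycle. A triangular change of basis in $A\hat g$ then shows both that the cocycle is nontrivial and that there is no other cohomology. The whole proof is in Section \ref{S2}. Its only homological input is the Koszul resolution of $A$, which does not involve $g$. The later sections identify the result with the formulas of \cite{FFS} and \cite{SS} and pass to smash products.

Several of the ingredients have a history. Integrating equivariant forms over simplices is the classical way of inverting the van Est map, see \cite{Dupont}, \cite{Houard}. Explicit maps from bar to Koszul resolutions are known for commutative and enveloping algebras \cite{BGHHW}, \cite{SW}, \cite{BR}; we shall not need them. For $g=-1$, the elements $e^z\hat ge^{-z}$ are the displaced parity operators of Grossmann and Royer \cite{Gr}, \cite{Ro}. In that case Stokes' theorem is already used in \cite{FFS}, for an explicit form whose closedness is checked by a determinant identity. Closest to our argument are Vasiliev's triangle identity \cite{V2} and its extension in \cite[App.~A]{SS}, which express the cocycle condition for $g=-1$ through characteristic functions of simplices. Plane polygons play a similar role for higher interaction vertices \cite{AG}. Finally, the normal form of the Koszul complex that we reach is Pinczon's \cite[(2.2.6)]{Pinczon}. He obtains it by diagonalizing $g$ and conjugating with a Gaussian operator, two steps that we avoid.

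\section{Twisted Bimodules}\label{S2}

For an $A$-bimodule $M$, the Hochschild differential on $C^p(A,M)=\mathrm{Hom}(A^{\otimes p},M)$ is
\begin{multline*}
(\partial f)(a_1,\ldots,a_{p+1})=a_1f(a_2,\ldots,a_{p+1})+\sum_{k=1}^p(-1)^kf(\ldots,a_ka_{k+1},\ldots)\\
+(-1)^{p+1}f(a_1,\ldots,a_p)a_{p+1}\,.
\end{multline*}
A cochain is normalized if it vanishes as soon as one argument is $1$. The normalized cochains form a subcomplex $\bar C^\bullet(A,M)$ with the same cohomology.

For $v\in V$ and $m\in M$ put $D_vm=vm-mv$. These operators commute, since $[V,V]\subset\CC$. The Koszul complex of $M$ is
$$
K^\bullet(M)=\Lambda^\bullet V^\ast\otimes M\,,\qquad \delta=\sum_j (b^j\wedge)\otimes D_{b_j}\,,
$$
where $b_j$ and $b^j$ are any dual bases of $V$ and $V^\ast$. We use the standard fact that, for every $M$, antisymmetrization on $V$ is a quasi-isomorphism \cite[(1.3.2), (1.4.2)]{Pinczon}:
\begin{equation}\label{alt}
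\begin{gathered}
\Alt:\bar C^\bullet(A,M)\rightarrow K^\bullet(M)\,,\\
(\Alt f)(v_1,\ldots,v_p)=\sum_{\sigma}\mathrm{sgn}(\sigma)f(v_{\sigma(1)},\ldots,v_{\sigma(p)})\,.
\end{gathered}
\end{equation}
(The skew tensors $A\otimes\Lambda^\bullet V\otimes A$ form a subcomplex of the normalized bar resolution, again because $[V,V]\subset\CC$. This subcomplex is itself a free resolution of $A$, as its associated graded is the Koszul resolution of a polynomial ring.)

We regard $e^v=\sum_k v^k/k!$ as a formal power series in the coordinates of $v\in V$. Up to nonzero factors its coefficients are the symmetrized monomials, which form a basis of $A$. Hence, to give a cochain $f$ is the same as to give an arbitrary $M$-valued power series $f(e^{v_1},\ldots,e^{v_p})$. The exponentials obey the Weyl relation
\begin{equation}\label{weyl}
e^ue^v=e^{\frac12[u,v]}\,e^{u+v}\,.
\end{equation}

We write $\langle z_0,\ldots,z_p\rangle$ for the oriented affine simplex, possibly degenerate, with vertices $z_j\in V$. A $p$-form on $V$ with power series coefficients is integrated over it term by term. The terms of degree $d$ give a homogeneous polynomial of degree $d+p$ in the vertices. The integral is therefore a well-defined power series, and Stokes' theorem and translation of the variable apply degree by degree.

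Now let $g$ be any element of $Sp(V)$. Put $V^g=\ker(1-g)$ and $r=\rank(1-g)$. Choose a nonzero constant $r$-form $\mu$ on the $r$-dimensional space $V/V^g$, and view it as a form on $V$. Define
$$
F_g(z)=e^z\hat g\,e^{-z}\,,\qquad \zeta=F_g\,\mu\,,
$$
and let $\tau_g\in C^r(A,A\hat g)$ be the cochain given by
\begin{equation}\label{tau}
\boxed{\;\tau_g(e^{v_1},\ldots,e^{v_r})=\Big(\int_{\langle z_0,\ldots,z_r\rangle}\zeta\Big)\,e^{v_1}\cdots e^{v_r}\;}
\end{equation}
Here and below $z_0=0$ and $z_k=v_1+\cdots+v_k$.

\begin{theorem}\label{main}
For every $g\in Sp(V)$, the cochain $\tau_g$ is a nontrivial normalized cocycle, and its class spans the whole cohomology:
$$
HH^\bullet(A,A\hat g)=HH^r(A,A\hat g)=\CC\cdot[\tau_g]\,.
$$
\end{theorem}

\begin{proof}
\emph{The cocycle condition.} The scalar in (\ref{weyl}) cancels under conjugation, so $e^vF_g(z)e^{-v}=F_g(z+v)$. This has two consequences. First, for any $r$-simplex $\Sigma$,
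\begin{equation}\label{shift}
e^v\int_\Sigma\zeta=\Big(\int_{\Sigma+v}\zeta\Big)e^v\,.
\end{equation}
Second, if $u\in V^g$, then $F_g(u)=\hat g$ and $F_g(z+u)=e^zF_g(u)e^{-z}=F_g(z)$. Thus $\zeta$ comes from a form of top degree on $V/V^g$, and $d\zeta=0$.

Put $E=e^{v_1}\cdots e^{v_{r+1}}$, and let $I_k$ be the integral of $\zeta$ over the face of $\langle z_0,\ldots,z_{r+1}\rangle$ obtained by omitting $z_k$. Then
\begin{align*}
e^{v_1}\tau_g(e^{v_2},\ldots,e^{v_{r+1}})&=I_0E&&\text{by (\ref{shift})},\\
\tau_g(\ldots,e^{v_k}e^{v_{k+1}},\ldots)&=I_kE&&\text{by (\ref{weyl})},\\
\tau_g(e^{v_1},\ldots,e^{v_r})e^{v_{r+1}}&=I_{r+1}E\,.
\end{align*}
The alternating sum of the left-hand sides is $\partial\tau_g$, and $\sum_k(-1)^kI_k=0$ by Stokes' theorem.

\emph{The cohomology class.} In terms of the simplex $\Delta_r=\{0\leq t_1\leq\cdots\leq t_r\leq1\}$, which has volume $1/r!$, the integral in (\ref{tau}) reads
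\begin{equation}\label{par}
\int_{\langle z_0,\ldots,z_r\rangle}\zeta=\mu(v_1,\ldots,v_r)\int_{\Delta_r}F_g\Big(\sum_j(1-t_j)v_j\Big)d^rt\,.
\end{equation}
It vanishes when some $v_j=0$, so $\tau_g$ is normalized. The part of (\ref{tau}) linear in each $v_j$ is $\tau_g(v_1,\ldots,v_r)=\mu(v_1,\ldots,v_r)\hat g/r!$. Therefore
\begin{equation}\label{lead}
\Alt\tau_g=\mu\otimes\hat g\,.
\end{equation}
By (\ref{alt}), it remains to show that this class is a basis of the cohomology of $K^\bullet(A\hat g)$.

Take a basis $w_1,\ldots,w_r,u_1,\ldots,u_l$ of $V$ in which the $u_j$ span $V^g$, and choose $x_1,\ldots,x_l\in V$ with $[u_j,x_k]=\delta_{jk}$. The vectors $(1-g)w_k$ are linearly independent and commute with all $u_j$, so together with the $x_k$ they form a basis of $V$. Modulo terms of lower degree, $D_w$ is multiplication by $(1-g)w$. Hence the elements
$$
D_{w_1}^{\alpha_1}\cdots D_{w_r}^{\alpha_r}\big(x_1^{\beta_1}\cdots x_l^{\beta_l}\,\hat g\big)
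$$
form a basis of $A\hat g$: their leading terms are the monomials in a basis of $V$. Label them by the commutative monomials $\xi^\alpha\eta^\beta$, identifying $A\hat g$ with $\CC[\xi,\eta]$ as a vector space. Since the $D$'s commute and $D_{u_j}(a\hat g)=[u_j,a]\hat g$, we get
$$
D_{w_k}=\xi_k\,,\qquad D_{u_j}=\partial/\partial\eta_j\,.
$$
So $K^\bullet(A\hat g)$ is the tensor product of the two-term complexes
$$
\CC[\xi_k]\xrightarrow{\ \xi_k\ }\CC[\xi_k]\quad(k=1,\ldots,r)\,,\qquad
\CC[\eta_j]\xrightarrow{\ \partial/\partial\eta_j\ }\CC[\eta_j]\quad(j=1,\ldots,l)\,.
$$
Each has one-dimensional cohomology represented by $1$, in degree one for the first kind and in degree zero for the second. The cohomology of the product is thus one-dimensional and represented by $w^1\wedge\cdots\wedge w^r\otimes\hat g$, a nonzero multiple of (\ref{lead}).
\end{proof}

\begin{remark}
Without diagonalizability the number $r$ may be odd. For a symplectic transvection, for instance, $\tau_g$ is an outer derivation $A\rightarrow A\hat g$.
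\end{remark}

\section{Feigin--Felder--Shoikhet Cocycle}

Take $g=-1$, so that $r=2n$ and $F_g(z)=e^{2z}\hat g$. Let $\mu$ be the determinant in a Darboux basis. The supertrace $\str:A\rightarrow\CC$ is defined by $\str(e^v)=1$. By (\ref{weyl}),
\begin{equation}\label{str}
\str(e^{x_1}\cdots e^{x_m})=\exp\Big(\frac12\sum_{j<k}[x_j,x_k]\Big)\,,\qquad x_j\in V\,.
\end{equation}
In particular $\str(ab)=\str(b\,g(a))$. It follows that $a\hat g\mapsto\str(\,\cdot\,a)$ is a bimodule map from $A\hat g$ to the dual bimodule $A^\ast$, on which $(a\phi b)(c)=\phi(bca)$. Let $\tau_{2n}\in\bar C^{2n}(A,A^\ast)$ be the image of $\tau_{-1}$.

Applying (\ref{str}) to $e^{v_0}e^{2z}e^{-v_1}\cdots e^{-v_{2n}}$ with $z=\sum_{j\geq1}(1-t_j)v_j$, we obtain from (\ref{par})
\begin{multline}\label{ffs}
\tau_{2n}(e^{v_1},\ldots,e^{v_{2n}})(e^{v_0})\\
=\det(v_1,\ldots,v_{2n})\int_{\Delta_{2n}}\exp\Big(\frac12\sum_{0\leq j<k\leq2n}(1+2t_j-2t_k)[v_j,v_k]\Big)d^{2n}t\,,
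\end{multline}
where $t_0=0$. This is the formula of \cite[Sec.~2.3]{FFS} evaluated on exponentials.

\begin{corollary}[FFS]
The cochain (\ref{ffs}) is a nontrivial cocycle, and its class spans $HH^\bullet(A,A^\ast)$.
\end{corollary}

\begin{proof}
It is the image of a cocycle. Identify $\phi\in A^\ast$ with the power series $\phi(e^{v_0})$. Since $[e^{v_0},v]=[v_0,v]e^{v_0}$, the operator $D_v$ becomes multiplication by the linear function $[v_0,v]$. Thus $K^\bullet(A^\ast)$ is the Koszul complex of the coordinates in a power series ring. Its cohomology is $\CC$, lies in degree $2n$, and is detected by the constant term $\phi(1)$. By (\ref{lead}) we have $\Alt\tau_{2n}=\mu\otimes\str$, and $\str(1)=1$.
\end{proof}

\section{Comparison with the Vasiliev Resolution}

We now check that (\ref{tau}) reproduces the cocycle of \cite{SS} at the level of cochains. Let $g$ be diagonalizable. Then $V$ is the orthogonal sum of $V^g$ and $\mathrm{Im}(1-g)$, so the two-form
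\begin{equation}\label{rho}
\rho_g(u,v)=[(1-g)u,(1-g)v]
\end{equation}
is nondegenerate on $V/V^g$. In particular $r=2k$ is even.

In \cite{SS} the elements of $A$ are represented by their Weyl symbols; the symbol of $e^v$ is the ordinary exponential of the linear function $v$. Let $\mathbf y$ be the column of generators, write $g(\mathbf y)=S\mathbf y$, and put $\omega=\pi^{-1}$. The Vasiliev resolution is built from $\mathbf y$-dependent differential forms in auxiliary variables $\mathbf z=(z^1,\ldots,z^{2n})$. The algebra $A$ acts on them from the left by
\begin{equation}\label{circ}
a\circ\alpha=a\exp i\left[\frac{\overleftarrow\partial}{\partial y^j}\pi^{jl}\left(\frac{\overrightarrow\partial}{\partial y^l}+\frac{\overrightarrow\partial}{\partial z^l}\right)\right]\alpha\,.
\end{equation}
One starts from the form
$$
\zeta_g=e^{i\omega(\mathbf z,\,\mathbf y-S\mathbf y+S\mathbf z)}\,\varpi_g\,,\qquad
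\varpi_g=\omega(d\mathbf z-Sd\mathbf z,d\mathbf z-Sd\mathbf z)^k\,.
$$
The cochain denoted by $(\partial_1s)^{2k}\zeta_g$ in \cite[Sec.~4]{SS} is
\begin{equation}\label{ss}
\tau'_g(a_1,\ldots,a_r)=a_1\circ s\big(a_2\circ s(\cdots a_r\circ s\zeta_g)\big)\Big|_{\mathbf z=0}\,.
\end{equation}
Here $s$ is the radial homotopy of the Poincar\'e lemma, that is, integration over cones:
\begin{equation}\label{cone}
\int_{\langle x_1,\ldots,x_q\rangle}s\alpha=\int_{\langle0,x_1,\ldots,x_q\rangle}\alpha\,.
\end{equation}
(Rescaling $s$ in each degree only multiplies (\ref{ss}) by a nonzero constant.) The symbol $\hat g$ is left implicit in these formulas.

\begin{proposition}
Identify a column $\mathbf z$ with the vector $z=i\omega(\mathbf z,\mathbf y)\in V$, and take $\mu=\varpi_g$. Then $\tau'_g=(-1)^k\tau_g$. Hence $\tau'_g$ is a nontrivial cocycle spanning $HH^\bullet(A,A\hat g)$.
\end{proposition}

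\begin{proof}
Under this identification $[z,z']=2i\omega(\mathbf z,\mathbf z')$, and $g(z)$ corresponds to $S^{-1}\mathbf z$. So $\varpi_g$ equals $\rho_g^k$ up to a nonzero factor depending only on $k$, and is an admissible choice of $\mu$. By (\ref{weyl}),
$$
e^ze^{-g(z)}=e^{z-g(z)-\frac12[z,g(z)]}=e^{i\omega(\mathbf z,\,\mathbf y-S\mathbf y+S\mathbf z)}\,,
$$
which means that $\zeta_g=\zeta$. For $a=e^v$, the $y$-derivatives of $\alpha$ in (\ref{circ}) produce the product in $A$, and the $z$-derivatives produce a Taylor shift:
\begin{equation}\label{act}
(e^v\circ\alpha)(z)=e^v\alpha(z-v)\,.
\end{equation}
Together with (\ref{cone}) this gives
$$
\int_{\langle x_1,\ldots,x_q\rangle}e^v\circ s\alpha=e^v\int_{\langle0,\,x_1-v,\ldots,\,x_q-v\rangle}\alpha\,.
$$
Apply this rule $r$ times, beginning with the point $\langle0\rangle$, and then use (\ref{shift}):
\begin{align*}
\tau'_g(e^{v_1},\ldots,e^{v_r})&=e^{v_1}\cdots e^{v_r}\int_{\langle0,\,z_{r-1}-z_r,\ldots,\,z_0-z_r\rangle}\zeta\\
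&=\Big(\int_{\langle z_r,\ldots,z_0\rangle}\zeta\Big)e^{v_1}\cdots e^{v_r}\,.
\end{align*}
Reversing the order of the $2k+1$ vertices gives the sign $(-1)^k$.
\end{proof}

\begin{remark}
The auxiliary result \cite[Prop.~4.2]{SS} can be recovered as well. By (\ref{act}), a form $\alpha$ with Taylor coefficients in $A\hat g$ satisfies $v\circ\alpha=\alpha v$ for all $v\in V$ exactly when its derivative along each $v$ is $D_v\alpha$, that is, when $\alpha(z)=e^z\alpha(0)e^{-z}$. Evaluation at $z=0$ thus identifies the de Rham complex of these invariant forms with $K^\bullet(A\hat g)$, and its cohomology is spanned by $\zeta_g$.

It matters here that the coefficients are polynomial in $\mathbf y$. On symbols, $D_v$ is the sum of the derivation $\frac12[(1+g)v,\,\cdot\,]$ and multiplication by $(1-g)v$. If $1+g$ is invertible, these operators define a flat connection, so on formal power series in $\mathbf y$ there would be no cohomology in positive degrees.
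\end{remark}

\section{Smash Products}

Let $G\subset Sp(V)$ be finite, and let $B=A\rtimes G=\bigoplus_{g\in G}A\hat g$, with $\hat g\hat h=\widehat{gh}$. The group acts on $C^\bullet(A,B)$ by
$$
(h\cdot f)(a_1,\ldots,a_p)=\hat h\,f\big(h^{-1}(a_1),\ldots,h^{-1}(a_p)\big)\,\hat h^{-1}\,.
$$
An invariant cochain $f$ extends to $B$ by the rule
\begin{equation}\label{ext}
\tilde f(a_1\hat g_1,\ldots,a_p\hat g_p)=f\big(a_1,g_1(a_2),\ldots,g_1\cdots g_{p-1}(a_p)\big)\,\hat g_1\cdots\hat g_p\,.
\end{equation}
It is a general fact about finite groups that this extension is a cochain map inducing an isomorphism
\begin{equation}\label{inv}
HH^\bullet(A,B)^G\simeq HH^\bullet(B,B)\,,
\end{equation}
see e.g.\ \cite[(3.2)]{Pinczon}. Indeed, every $\CC[G]$-bimodule is projective, so the bar resolution of $B$ may be formed with tensor products over $\CC[G]$. The corresponding cochains are precisely those of the form (\ref{ext}), and taking $G$-invariants commutes with cohomology.

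All elements of $G$ are diagonalizable, and we normalize each $\tau_g$ by $\mu=\varpi_g$. Put $S_p=\{g\in G:\rank(1-g)=p\}$. The next statement contains the dimension formula of \cite{AFLS} and the explicit cocycles of \cite{SS}.

\begin{corollary}\label{smash}
For a conjugation invariant function $\gamma:S_p\rightarrow\CC$, let $\vartheta_\gamma$ be the extension (\ref{ext}) of $\sum_{g\in S_p}\gamma(g)\tau_g$. Then $\vartheta_\gamma$ is a cocycle, and $\gamma\mapsto[\vartheta_\gamma]$ is an isomorphism from the space of such functions onto $HH^p(B,B)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the classes $[\tau_g]$ with $g\in S_p$ form a basis of $HH^p(A,B)$. We have $\hat hF_g(z)\hat h^{-1}=F_{hgh^{-1}}(hz)$, and (\ref{rho}) gives $\rho_g(u,v)=\rho_{hgh^{-1}}(hu,hv)$. So (\ref{tau}) shows that $h\cdot\tau_g=\tau_{hgh^{-1}}$. A combination of the $\tau_g$, or of their classes, is therefore invariant exactly when its coefficients are conjugation invariant. Now apply (\ref{inv}).
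\end{proof}

\begin{example}
The four-dimensional higher-spin algebra considered in \cite{SS} is $B=A_2\rtimes G$, where $V=V'\oplus V''$ is a sum of two symplectic planes and $G$ is generated by $\kappa=(-1,1)$ and $\bar\kappa=(1,-1)$. For $z=z'+z''$ we have
$$
F_1=1\,,\qquad F_\kappa=e^{2z'}\hat\kappa\,,\qquad F_{\bar\kappa}=e^{2z''}\hat{\bar\kappa}\,,\qquad F_{\kappa\bar\kappa}=e^{2z}\hat\kappa\hat{\bar\kappa}\,.
$$
By Corollary \ref{smash} these four functions give a basis of $HH^\bullet(B,B)$, in degrees $0$, $2$, $2$ and $4$. Up to normalization, the two-cocycle attached to $\kappa$ is
$$
\tau_\kappa(e^u,e^v)=\Big(\int_{\langle0,\,u',\,u'+v'\rangle}e^{2z'}d^2z'\Big)\,\hat\kappa\,e^ue^v\,.
$$
This integral over a triangle and its counterpart for $\bar\kappa$ are the two cocycles that determine Vasiliev's cubic vertices \cite{V1}.
\end{example}

\end{document}
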